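\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A Short Proof of the Garg--Taki Theorem on Maximin Shares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Garg and Taki proved that, for $n$ agents with additive valuations, a $(\frac34+\frac1{12n})$-maximin-share allocation exists and a $\frac34$-maximin-share allocation can be found in strongly polynomial time. We give one short, self-contained proof of both statements. The hard step in earlier proofs is to show that bag filling does not run out of goods. We do this by giving each good a weight and counting the total weight in two ways. The proof yields a ratio above $\frac34+\frac1{8n}$, within Garg and Taki's time bound for $\frac34$.
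\end{abstract}

\section{Introduction}

There are $n$ agents and $m$ indivisible goods. Agent $i$ has a nonnegative additive valuation $v_i$. Her \emph{maximin share}~\cite{Bud} is
\[
\mu_i=\max_{(P_1,\dots,P_n)}\ \min_j v_i(P_j),
\]
where the maximum is over partitions of the goods into $n$ parts. Parts may be empty. An allocation is \emph{$\alpha$-MMS} if every agent $i$ receives value at least $\alpha\mu_i$. We assume $m\ge n$, since otherwise all shares are zero.

\paragraph{Known results.}
A $1$-MMS allocation need not exist, but a $\frac23$-MMS allocation does~\cite{KPW}. Ghodsi et al.~\cite{GHSSY} raised the ratio to $\frac34$. Garg and Taki~\cite{GT} proved that
\begin{itemize}
\item[(A)] a $(\frac34+\frac1{12n})$-MMS allocation always exists, and
\item[(B)] a $\frac34$-MMS allocation can be computed in strongly polynomial time $O(nm(n^4+\log m))$.
\end{itemize}
The simplest proof of (A) that we know is due to Akrami, Garg, Sharma and Taki~\cite{AGST}, who reach $\frac34+\min(\frac1{36},\frac3{16n-4})$. Their procedure computes maximin partitions, which is NP-hard, so it does not give (B). They generalize (A) to ranked agents in~\cite{AGST2}.

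Longer arguments give the ratios $\frac34+\frac3{3836}$~\cite{AG}, $\frac{10}{13}$~\cite{HKSS} and $\frac79$~\cite{HZ}. The last, due to Huang and Zhou, is the best known for general $n$, and comes with a strongly polynomial $O(n^7m^5)$ algorithm. The optimal ratio was recently shown to tend to $1$ as $n\to\infty$~\cite{FG,LLTWZ}.

\paragraph{What is new.}
We give a short proof of the following theorem.

\begin{theorem}\label{thm:main}
Let $\alpha=\frac{9n}{12n-2}=\frac34+\frac3{24n-4}$. An $\alpha$-MMS allocation always exists, and one can be computed in strongly polynomial time $O(nm\log m+n^6)$.
\end{theorem}

Since $\alpha>\frac34+\frac1{8n}$ and $n\le m$, this contains both (A) and (B), including the time bound. The ratio is not a record. Our contribution is the proof.

The difficulty in~\cite{GT,AGST} is an agent who values some initial bag above her share. Garg and Taki handle her by repeatedly rearranging her maximin partition, and then redo the analysis with three kinds of dummy goods to pass $\frac34$. Akrami et al.\ rescale each part of a maximin partition, sort the goods again, split the bags into three classes, and re-pair goods along an extremal shift. They too need a modified algorithm and a second analysis to pass $\frac34$.

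We replace these steps with the weight function~\eqref{eq:w}. The resulting count is Case~2 of Lemma~\ref{lem:key}, and passing $\frac34$ adds one paragraph to it. The algorithm never rescales the valuations or approximates the shares, and it has a single update rule.

\paragraph{What is borrowed.}
The reduction to ordered instances is from~\cite{BL,BK}. The four offers, the exchange arguments for them, the bags, and the easy Case~1 of Lemma~\ref{lem:key} follow~\cite{GT}, which builds on~\cite{GHSSY,GMT}. Lowering a threshold and restarting is used in~\cite{GT,HZ}, and~\cite{HZ} also tracks the deficits of a partition. Weight functions are a classical tool in bin packing~\cite{JDUGG}, and a different one is used for maximin shares in~\cite{Qin}. No outside result is assumed below.

\section{Offers and bags}\label{sec:proc}

Write $z^+=\max(z,0)$. Add worthless goods if necessary so that $m\ge3n$. This changes no share.

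\paragraph{Ordering.}
We may assume that $v_i(1)\ge v_i(2)\ge\dots\ge v_i(m)$ for every agent $i$. Indeed, sort each agent's values separately, which preserves her share, and solve the sorted instance. Then, for $j=1,\dots,m$, let the owner of sorted good $j$ pick her favorite remaining real good. Only $j-1$ goods are gone, so she gets at least her $j$th largest value. All this takes $O(nm\log m)$ time.

\paragraph{The offer phase.}
Each agent $i$ has a threshold $\tau_i\in[0,\infty]$, to be chosen later. In each round, let $k$ be the number of remaining agents and let $g_1,g_2,\dots$ be the remaining goods in order. Offer the following sets in turn:
\[
S_1=\{g_1\},\qquad S_2=\{g_k,g_{k+1}\},\qquad S_3=\{g_{2k-1},g_{2k},g_{2k+1}\},\qquad S_4=\{g_1,g_{2k+1}\}.
\]
If some remaining agent $i$ values the offer at $\tau_i$ or more, one such agent leaves with it and a new round begins. Otherwise the offer is \emph{refused}. The phase ends when no agent remains, or when all four offers of a round are refused.

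At most $3(n-k)$ goods have left at the start of a round. So $g_{2k+1}$ exists and is among the first $3n$ goods of the instance.

\paragraph{The bag phase.}
Suppose that $k\ge1$ agents remain after the offer phase. Split the remaining goods into $k$ \emph{bags} and a \emph{tail}:
\[
B_j=\{g_j,g_{2k+1-j}\}\quad(1\le j\le k),\qquad T=\{g_{2k+1},g_{2k+2},\dots\}.
\]
For a remaining agent $i$, put $s_i=v_i(g_{2k+1})$. Call a number $t$ \emph{safe} for $i$ if
\begin{equation}\label{eq:safe}
\sum_{j=1}^k\bigl(t+s_i-v_i(B_j)\bigr)^+\ \le\ v_i(T)+s_i .
\end{equation}
The left side is continuous, nondecreasing and unbounded in $t$, and it vanishes at $t=0$. So there is a number $\beta_i\ge0$ such that $t$ is safe exactly when $t\le\beta_i$.

\begin{lemma}\label{lem:fill}
The remaining goods can be allocated so that each remaining agent $i$ gets at least $\beta_i$.
\end{lemma}

\begin{proof}
For $j=1,\dots,k$, add tail goods to $B_j$ one at a time, as long as every unserved agent $i$ values the bag below $\beta_i$. Then give it to an unserved agent $i$ who values it at $\beta_i$ or more.

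Suppose the process gets stuck at bag $\ell$ because the tail is used up. Fix an unserved agent $i$, and let $c_j$ be the $j$th summand of~\eqref{eq:safe} at $t=\beta_i$. Each bag $j<\ell$ received tail goods worth at most $c_j$ to her: if it received any, it was worth less than $\beta_i$ before the last one, and that one is worth at most $s_i$. Bag $\ell$ received less than $\beta_i-v_i(B_\ell)\le c_\ell-s_i$. Hence $v_i(T)<\sum_jc_j-s_i$, contradicting~\eqref{eq:safe}.
\end{proof}

For a remaining agent $i$, let $r_i$ be her largest value for an offer refused in any round. She was present at every refusal, so $r_i<\tau_i$. The theorem rests on the following fact.

\begin{proposition}\label{prop}
For any thresholds, every agent $i$ who remains after the offer phase satisfies
\[
\alpha\mu_i\le\max(r_i,\beta_i).
\]
\end{proposition}

The existence part of Theorem~\ref{thm:main} follows at once. Take $\tau_i=\alpha\mu_i$ for all $i$. The agents who leave with an offer are satisfied. The others have $r_i<\alpha\mu_i$, so $\beta_i\ge\alpha\mu_i$, and Lemma~\ref{lem:fill} satisfies them.

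\section{Proof of Proposition~\ref{prop}}

Fix a remaining agent $i$ with $r_i<\alpha\mu_i$. Scale her valuation so that $\alpha\mu_i=3$, and call it $v$. Then $\mu_i=4-\frac2{3n}$, and every refused offer is worth less than $3$. We must show that $3$ is safe.

The \emph{deficit} of a set $P$ is $d(P)=(4-v(P))^+$. Thus $v(P)\ge4-d(P)$.

\begin{lemma}\label{lem:def}
Throughout the offer phase, when $k$ agents remain, the remaining goods have a partition into $k$ parts with total deficit at most $\frac23$.
\end{lemma}

\begin{proof}
Initially a maximin partition works. Suppose that another agent leaves with $S_q$. Then $k\ge2$.

If $q\le3$, then $S_q$ consists of the last $q$ goods of $H=\{g_1,\dots,g_{(q-1)k+1}\}$. By pigeonhole, some part $P$ contains at least $q$ goods of $H$. Swap each good of $S_q\setminus P$ with a different good of $(P\cap H)\setminus S_q$. Now $P$ contains $S_q$, and no other part has lost value. Delete $P$, moving its goods outside $S_q$ to another part.

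If $q=4$, then $S_1$ and $S_3$ have just been refused, so $v(S_4)<3+1=4$. Take two parts $P,Q$ whose union contains $S_4$, and replace them by $(P\cup Q)\setminus S_4$. This set is worth at least $4-d(P)-d(Q)$.

In both cases we obtain $k-1$ parts, and the total deficit does not increase.
\end{proof}

Now let $G$ be the set of goods left after the offer phase, and fix a partition of $G$ as in Lemma~\ref{lem:def}. The next lemma completes the proof of the proposition.

\begin{lemma}\label{lem:key}
The number $3$ is safe.
\end{lemma}

\begin{proof}
Put $x_j=v(g_j)$, $s=x_{2k+1}$ and $c_j=(3+s-v(B_j))^+$. We must show that $\sum_jc_j\le v(T)+s$. The last round refused $S_2$, $S_3$ and $S_4$, so
\begin{equation}\label{eq:ref}
v(B_k)=x_k+x_{k+1}<3,\qquad s<1,\qquad x_1+s<3 .
\end{equation}
In particular, $c_k>0$.

\medskip
\noindent\textbf{Case 1: $x_1+x_{k+1}\le4$.}
Every bag is worth at most $4$. So $v(B_j)+c_j=\max(v(B_j),3+s)$ is at most $4$ for all $j$, and it equals $3+s$ for $j=k$. Since $v(G)\ge4k-\frac23$,
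\[
\sum_j\bigl(v(B_j)+c_j\bigr)\le4k-1+s\le v(G)+s .
\]
Subtracting $\sum_jv(B_j)$ gives the claim.

\medskip
\noindent\textbf{Case 2: $x_1+x_{k+1}>4$.}
Write $x_{k+1}=1+\lambda$. By~\eqref{eq:ref} we have $x_{k+1}>4-x_1>1+s$ and $x_k+x_{k+1}<3$. Therefore
\[
s<\lambda<\tfrac12\qquad\text{and}\qquad x_k<2 .
\]
We repeat the count of Case~1, with values replaced by the weights
\begin{equation}\label{eq:w}
w(g_j)=\begin{cases}\min(x_j-\lambda,\,2)&\text{if } j\le k,\\[2pt] \min(x_j,\,1)&\text{if } j>k.\end{cases}
\end{equation}
The \emph{loss} of a good or a set is its value minus its weight. Losses are nonnegative, and we call a good \emph{trimmed} if its loss is positive. The following facts are immediate from $x_{k+1}=1+\lambda$, $s<1$ and $x_1<3$.
\begin{itemize}
\item[(a)] Each of $g_1,\dots,g_{k+1}$ loses at least $\lambda$. Tail goods lose nothing.
\item[(b)] A trimmed good weighs at least $1$.
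\item[(c)] Every good loses at most $1$. A good of weight less than $2$ loses at most $\lambda$.
\end{itemize}

\emph{Bags are light.}
If $c_j=0$, then $w(B_j)+c_j\le2+1=3$. If $c_j>0$, then $w(B_j)+c_j$ equals $3+s$ minus the loss of $B_j$. By (a), this is at most $3+s-\lambda<3$, and for $j=k$ it is at most $3+s-2\lambda$. Hence
\begin{equation}\label{eq:up}
\sum_j\bigl(w(B_j)+c_j\bigr)\le3k-2\lambda+s .
\end{equation}

\emph{Parts are heavy.}
Every part $P$ of the partition has $w(P)\ge3-d(P)$. To see this, we may assume $w(P)<3$. By (b), $P$ has at most two trimmed goods, and if it has two, both weigh less than $2$. By (c), $P$ loses at most $\max(1,2\lambda)=1$. So $w(P)\ge v(P)-1\ge3-d(P)$.

\smallskip
\emph{A second bound for one part.}
Some part $P_0$ contains none of $g_1,\dots,g_{k-1}$. Its goods are worth at most $x_k<2$, so by (c) each loses at most $\lambda$. By (b), either $w(P_0)\ge4$ or $P_0$ has at most three trimmed goods. Either way, $w(P_0)\ge4-3\lambda-d(P_0)$.

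\smallskip
Sum over the parts, using the better of the two bounds for $P_0$:
\begin{equation}\label{eq:low}
w(G)\ \ge\ 3k-\tfrac23+(1-3\lambda)^+\ \ge\ 3k-\tfrac23+\tfrac23(1-3\lambda)\ =\ 3k-2\lambda .
\end{equation}
By~\eqref{eq:up} and~\eqref{eq:low}, $\sum_j(w(B_j)+c_j)\le w(G)+s$. Subtracting $\sum_jw(B_j)$ and using (a) gives $\sum_jc_j\le w(T)+s=v(T)+s$.
\end{proof}

For the ratio $\frac34$ alone, all deficits are zero and the paragraph about $P_0$ can be omitted.

\section{The algorithm}

It remains to find suitable thresholds without knowing the shares. Start with $\tau_i=\infty$ for all $i$.
\begin{enumerate}
\item Run the offer phase on the whole ordered instance.
\item If $r_i$ is not safe for some remaining agent $i$, set $\tau_i:=r_i$ for one such agent. Discard this run and return to Step~1.
\item Otherwise, serve the remaining agents, if any, by Lemma~\ref{lem:fill}. Give leftover goods to anyone.
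\end{enumerate}

\paragraph{Correctness.}
When Step~2 sets $\tau_i:=r_i$, we have $r_i>\beta_i$, so $r_i\ge\alpha\mu_i$ by Proposition~\ref{prop}. Thus $\tau_i\ge\alpha\mu_i$ at all times, and every agent who leaves with an offer is satisfied. In Step~3, every remaining agent has $r_i\le\beta_i$. By the same proposition $\beta_i\ge\alpha\mu_i$, so she is satisfied too.

\paragraph{Running time.}
Each restart strictly lowers some $\tau_i$ to agent $i$'s value for a set of at most three of the first $3n$ goods. There are $O(n^3)$ such sets, so there are $O(n^4)$ runs.

Compute once each agent's total value for the goods after the first $3n$. A run then takes $O(n^2)$ operations: it has at most $n$ rounds of cost $O(n)$, and testing~\eqref{eq:safe} costs $O(n)$ per agent.

For Step~3, let $b_1\le\dots\le b_k$ be agent $i$'s values for the bags. The left side of~\eqref{eq:safe} equals $\max_{0\le\ell\le k}\sum_{h\le\ell}(t+s_i-b_h)$, so
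\[
\beta_i=\min_{1\le\ell\le k}\frac{v_i(T)+s_i+b_1+\dots+b_\ell}{\ell}\ -\ s_i .
\]
Computing all the $\beta_i$ takes $O(n^2\log n)$ operations, and filling the bags takes $O(nm)$. With the initial sorting, the total is $O(nm\log m+n^6)$ arithmetic operations and comparisons.

Every value computed is a combination of input values with integer coefficients of size $O(n)$, possibly divided by an integer at most $n$. So the algorithm is strongly polynomial. This proves Theorem~\ref{thm:main}.\qed

\end{document}
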